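# Deformed diagonal harmonics: the Bergeron–Borie–Thiéry conjecture is false in general and true for $S_n$ in two alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Borie and Thiéry conjectured that the Steenrod deformation of the multi-diagonal harmonics of $G(m,1,n)$ has the same graded character as the undeformed space. We disprove this for every $m$, including the symmetric groups. We prove it for $S_n$ in two sets of variables, where the deformed space therefore has dimension $(n+1)^{n-1}$. We also prove the Hivert–Thiéry conjecture in its full stated range.

## 1. Introduction

### The problem

Let $A=\operatorname{Sym}V$ with $V=\mathbb C^\ell$, and let $O=A^{\otimes n}$. This is the polynomial ring in $\ell$ sets ("alphabets") of $n$ variables. Write $g^{(j)}$ for $g\in A$ placed in the $j$th factor, $|g|$ for the degree of $g$, and $E_j$ for the Euler operator of the $j$th factor.

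Fix $m\ge1$. For homogeneous $g$ of positive degree divisible by $m$, put
$$P_g=\sum_{j=1}^n g^{(j)}(1+qE_j),\qquad \mathrm{Hit}_q=\sum_g P_gO,\qquad Q_q=O/\mathrm{Hit}_q .$$
Here $q$ is either a complex number or formal. In the formal case we extend scalars to $\mathbb C(q)$.

The space $Q_0$ is the diagonal coinvariant ring of $G(m,1,n)$. The *$q$-harmonics* are the orthogonal complement of $\mathrm{Hit}_q$ for the Fischer form $\langle f,h\rangle=(f(\partial)h)(0)$. They are dual to $Q_q$, so we work with $Q_q$ throughout.

**Conjecture** (Bergeron–Borie–Thiéry [BBT, Conj. 1.1]). *For all $m,n,\ell$ and formal $q$, the graded $G(m,1,n)$-modules $Q_q$ and $Q_0$ have the same character.*

### Previous results

For $m=\ell=1$, the corresponding statement at $q=1$ is Wood's rational hit conjecture [W]. Hivert and Thiéry [HT] extended it to formal $q$ and to every complex $q$ outside
$$\Sigma_n=\{-a/b:\ a,b\in\mathbb Z,\ 1\le a\le n,\ a\le b\}.$$
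D'Adderio and Moci [DM] showed that the statement fails at $q=-a/b$ when $1\le a\le n\le b$.

The strongest results are due to Dotsenko [D]. As he summarizes them, he proves Wood's conjecture, a slight weakening of the Hivert–Thiéry conjecture, and a version of the rational hit conjecture for the non-exceptional complex reflection groups. The last of these is a version of the conjecture above.

For $\ell\ge2$, [BBT] proves $\dim Q_q\le\dim Q_0$ for formal $q$. It verifies equality for $S_n$ with $n\le4$ and for $G(m,1,2)$ with $m\le5$. It singles out the case $m=1$, $\ell=2$, where $Q_0$ is the ring determined by Haiman [H]. I know of no earlier proof of that case and no earlier counterexample.

### New results

**Theorem 1.** *For every $m\ge1$, the conjecture is false for all sufficiently large $n$ and all $\ell\ge n$.*

*Precisely, put*
$$e=\operatorname{lcm}(2,m),\qquad d=2+2\binom{3e}{e},\qquad r=\sum_{i\ \mathrm{odd},\ m\mid i}\binom{3e}{i},$$
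*and write $n=dM+s$ with $0\le s<d$. If $M>3r(d+3)+6s$ and $\ell\ge n$, then $\dim Q_q<\dim Q_0$ for formal $q$.*

For example, the conjecture fails for the Weyl group $B_{32}$ and for $S_n$ with $n=32\cdot3361$. These bounds are not optimized.

**Theorem 2.** *Let $m=1$ and $\ell=2$. For every $n$ and formal $q$, the bigraded $S_n$-modules $Q_q$ and $Q_0$ have the same character. Hence, by [H], the $q$-harmonics have dimension $(n+1)^{n-1}$ and bigraded Frobenius characteristic $\nabla e_n$. The same holds for all but finitely many $q\in\mathbb C\setminus\Sigma_n$.*

**Theorem 3.** *Let $m=\ell=1$ and $q\in\mathbb C\setminus\Sigma_n$. Then $Q_q\cong Q_0$ as graded $S_n$-modules, and the monomials $x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_i<i$ form a basis of $Q_q$.*

Theorems 1 and 2 are the main results. Theorem 3 is a short by-product that largely overlaps with [D]. It is included because it covers exactly the range conjectured in [HT].

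### Method

Our method resembles an idea of Berenstein and Burman [BB]. They deform the Fischer form to a Dunkl form with a formal parameter, and control the resulting orthogonality conditions by specializing the parameter.

The rank-one Dunkl form is related to the conjugations used here. For the group $(\mathbb Z/2)^n$ with parameter $c$, in the invariants $x_j=z_j^2/2$, it is
$$\langle f,G_\mu h\rangle,\qquad G_\mu=\prod_j(\mu)_{E_j},\qquad \mu=\tfrac12-c,$$
where $(\mu)_k$ is the rising factorial. The operator $G_\mu$ makes sense for any number of alphabets, commuting or anticommuting. It appears in two ways.

* In §3, conjugation by an operator of this form makes the lowest-degree even operators undeformed. One scalar $\rho\ne1$ remains, and it produces the counterexample.
* In §4, conjugation by $G_{\mu+1}G_\mu^{-1}=\prod_j(1+qE_j)$, with $\mu=1/q$, turns the hit space into the image of a module. This lets us lift syzygies from $q=0$.

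No theorem of [BB] or [D] is used. Apart from standard algebra and representation theory, the only external input is Haiman's work [H], which is needed for Theorem 2.

## 2. Specialization

**Lemma 4.** *Let $\Phi(q)$ be an equivariant linear map between finite-dimensional representations of a finite group, depending polynomially on $q$. The multiplicity of an irreducible in $\operatorname{coker}\Phi(q)$ for formal $q$ is at most its multiplicity in $\operatorname{coker}\Phi(q_0)$, for every $q_0\in\mathbb C$. Equality holds for all but finitely many $q_0$. In particular, if the two cokernels have equal dimension, they have equal characters.*

*Proof.* On each isotypic component, the rank can only drop under specialization. It drops only at zeros of a nonzero minor. ∎

We apply this to the map $g\otimes f\mapsto P_gf$ in a fixed degree or multidegree.

## 3. The counterexamples

### 3.1. Passing to anticommuting variables

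Let $\Lambda$ be the exterior algebra on $k$ generators. View $\Lambda^{\otimes n}$ as the exterior algebra on variables $\theta_{a,j}$ with $a\le k$ and $j\le n$. The formulas of §1 define a quotient $Q_q(\Lambda)$ of $\Lambda^{\otimes n}$. The next lemma is a deformed version of "diagonal supersymmetry" [L].

**Lemma 5.** *If $\dim Q_q(\Lambda)<\dim Q_0(\Lambda)$ for formal $q$, then $\dim Q_q<\dim Q_0$ for the same $m,n$ and every $\ell\ge n$.*

*Proof.* Take $N$ commuting alphabets, and let $Q_q^{[N]}$ be the component of $Q_q$ of multidegree $(1,\dots,1)$. It is an $S_N$-module, spanned by the monomials $x_{1,i(1)}\cdots x_{N,i(N)}$ for $i:[N]\to[n]$.

Its relations are indexed by a nonempty set $B\subset[N]$ with $m\mid\#B$ and a map $i:[N]\setminus B\to[n]$. They are
$$\sum_j\bigl(1+q\,\#i^{-1}(j)\bigr)\prod_{a\in B}x_{a,j}\prod_{a\notin B}x_{a,i(a)}=0 .$$
With $N$ anticommuting alphabets, the relations among the monomials $\theta_{1,i(1)}\cdots\theta_{N,i(N)}$ are the same, up to an overall sign depending on $B$. So the anticommuting multilinear component is $Q_q^{[N]}\otimes\mathrm{sgn}$.

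Let $\gamma\in\mathbb N^k$ have sum $N$, and identify the $N$ alphabets in groups of sizes $\gamma_1,\dots,\gamma_k$. This identifies the coinvariants of the Young subgroup $S_\gamma$ in the multilinear exterior component with $(\Lambda^{\otimes n})_\gamma$. It maps the hit space onto the hit space, since any $P_gf$ with $g,f$ monomials has a multilinear lift. Hence
$$Q_q(\Lambda)_\gamma\cong(Q_q^{[N]}\otimes\mathrm{sgn})_{S_\gamma}.$$

Let $c_\lambda(q)$ be the multiplicity of the Specht module $S^\lambda$ in $Q_q^{[\,|\lambda|\,]}$. Lemma 4 gives $c_\lambda(q)\le c_\lambda(0)$. By the hypothesis, one of these inequalities is strict.

Finally, $Q_q$ is a polynomial functor of $V$, so $Q_q=\bigoplus_\lambda \mathbb S_\lambda(V)^{\oplus c_\lambda(q)}$. It is a quotient of $\operatorname{Sym}(V\otimes\mathbb C^n)$, so only partitions with at most $n$ rows occur. For these, $\mathbb S_\lambda(V)\neq0$ when $\ell\ge n$. Since $Q_0$ is finite-dimensional, the lemma follows. ∎

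From now on take $k=3e$. Let $Y=\bigoplus_{m\mid i}\Lambda^i$. Its odd part $Y_{\rm odd}$ has dimension $r$. Its even part is the commutative algebra
$$D=D_0\oplus D_1\oplus D_2\oplus D_3,\qquad D_i=\Lambda^{ei},$$
of dimension $d$. We need two properties of $D$.

1. Let $\int:D\to\mathbb C$ extract the top coefficient. Then $\int ab$ is a perfect pairing between $D_i$ and $D_{3-i}$.
2. The map $D_1\to D_2$, $b\mapsto b^2$, is dominant. Indeed, let $\omega\in\Lambda^2$ be symplectic. The differential at $b=\omega^{e/2}$ is $2\omega^{e/2}:\Lambda^e\to\Lambda^{2e}$. This is bijective by the Lefschetz isomorphism for the exterior algebra.

For homogeneous $g\in Y$ of positive degree, let $X_g=g(1+qE)\in\operatorname{End}Y$, where $E$ is the degree operator. Then $P_g$ is the usual action of $X_g$ on the super tensor power $Y^{\otimes n}$.

### 3.2. A bound for invariants of a vector and a covector

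Consider polynomial functions on the irreducible quadric
$$\mathcal X=\{(f,\varphi)\in D\times D^*:\ \varphi(f)=0\}.$$
Give *height* $-i$ to the coordinates of the component $f_i\in D_i$. Give height $i$ to the coordinates of $\varphi|_{D_i}$.

At $q=0$, for $u\in D_1$, the function $\varphi(uf)^L$ is killed by all even $X_g$. It has bidegree $(L,L)$ and height $L$. At $q=1$ every invariant must have much larger height.

**Proposition 6.** *Let $q=1$. Let $F\neq0$ be a polynomial function on $\mathcal X$ of bidegree $(L,L)$ and height $h$, killed by $X_g$ for all homogeneous $g\in D$ of positive degree. Then $h\ge 3L/2$.*

*Proof.* **Normalization.** On $D_i$, the operator $1+E$ is the scalar $c_i=1+ei$. Conjugate by the operator that acts on $D_i$ as
$$(c_0\cdots c_{i-1})^{-1}=\bigl(e^i(1/e)_i\bigr)^{-1}.$$
This preserves heights and bidegrees. Up to nonzero scalars, the $X_g$ become:

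* multiplication by $b$, for $b\in D_1$;
* multiplication by $z$, for $z\in D_3$;
* for $w\in D_2$, the operator $N_w$ given by
$$N_w(1)=w,\qquad N_w(u)=\rho\,wu\ \ (u\in D_1),\qquad N_w(D_2\oplus D_3)=0,$$
where $\rho=c_1/c_2\notin\{0,1\}$.

These operators are nilpotent. Exponentiating gives
$$F(\gamma f,\varphi)=F(f,\varphi\circ\gamma)\qquad\text{for }\gamma=\exp(b)(1+N_w)(1+z).$$

**Restriction to $f=1$.** We have $\gamma(1)=\exp(b)(1+w+z)$, so every $f$ with $f_0=1$ has the form $\gamma(1)$. Therefore
$$p(\psi_1,\psi_2,\psi_3):=F\bigl(1,(0,\psi_1,\psi_2,\psi_3)\bigr),\qquad\psi_i\in D_i^*,$$
is a nonzero polynomial. Put $\kappa=h-L$. A monomial of $p$ with degrees $(i,j,l)$ in $(\psi_1,\psi_2,\psi_3)$ satisfies
$$i+j+l=L,\qquad j+2l=\kappa. \tag{1}$$
We identify $D_i^*$ with $D_{3-i}$ by property 1.

**A test curve.** Fix $b,\zeta\in D_1$ and set
$$y=-\rho^{-1}\zeta b,\qquad f(t)=t+b+y-\zeta y,\qquad \varphi(a)=\int(1+\zeta)a .$$
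Then $\varphi(f(t))=0$ for all $t\in\mathbb C$. For $t\ne0$ we have $f(t)=t\gamma(1)$, where
$$\gamma=\exp(b/t)(1+N_w)(1+z),\qquad w=\frac yt-\frac{b^2}{2t^2},$$
for a suitable $z\in D_3$. The operator $\gamma$ is the identity on $D_3$. For $v\in D_2$ and $u\in D_1$,
$$\gamma v=v+\frac{bv}{t},\qquad \gamma u=u+\frac{bu}{t}+\frac{b^2u}{2t^2}+\rho wu .$$
Put $\beta=(1-\rho)/2\ne0$. Since $\zeta b+\rho y=0$, the components of $\psi=t\,\varphi\circ\gamma$ are
$$\psi_0=0,\qquad\psi_1=\beta b^2/t,\qquad \psi_2=b+t\zeta,\qquad\psi_3=t .$$
By (1), $l-i=\kappa-L$ for every monomial of $p$. Hence
$$F(f(t),\varphi)=p(\beta b^2/t,\ b+t\zeta,\ t)=t^{\kappa-L}\,p(\beta b^2,\ b+t\zeta,\ 1). \tag{2}$$

Since $p$ is homogeneous and nonzero, $p(\cdot,\cdot,1)\ne0$. By property 2 we can choose $b,\zeta$ with $p(\beta b^2,b+\zeta,1)\neq0$. The last factor in (2) is then a nonzero polynomial in $t$, and by (1) its degree is at most $\kappa$.

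The left side of (2) is a polynomial in $t$. The right side is a nonzero Laurent polynomial with all exponents at most $2\kappa-L$. Therefore $2\kappa\ge L$, that is, $h\ge3L/2$. ∎

### 3.3. Proof of Theorem 1

Let $\nu=(2M+s,M^{d-2})$, a partition of $n$ with $d-1$ rows. Put
$$W=\operatorname{Hom}_{S_n}\bigl(S^\nu,(Y^*)^{\otimes n}\bigr),$$
where $S_n$ acts with the Koszul signs. We give a functional degree $N$ if it is supported in degree $N$. Thus $X_g$ lowers degree by $|g|$.

Call a vector of $W$ *$q$-harmonic* if it is killed by every $X_g$. The space $Y^{\otimes n}$ is the $(\mathbb Z/m)^n$-invariant summand of $\Lambda^{\otimes n}$. So the $q$-harmonic vectors of $W$ are dual to one $G(m,1,n)$-multiplicity space of $Q_q(\Lambda)$.

As a module over $\mathfrak{gl}(D)\oplus\mathfrak{gl}(Y_{\rm odd})$, the space $W$ has the standard decomposition [BR]
$$W=\bigoplus_{\lambda\subset\nu}\mathbb S_\lambda(D^*)\otimes\mathbb S_{\nu'/\lambda'}(Y_{\rm odd}^*), \tag{3}$$
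where primes denote conjugate partitions. A nonzero summand has $\nu_i-\lambda_i\le r$ for all $i$.

Put $N_0=eM(3d/2-1)$.

**Step 1. There is a nonzero $0$-harmonic vector in $W$ of degree at least $N_0-3er$.**

Realize $\mathbb S_\nu(D^*)$ as the polynomials in $a_1,\dots,a_{d-1}\in D$ that have multidegree $\nu$ and are invariant under $a_j\mapsto a_j+ta_i$ for $i<j$. Let $\varepsilon:D\to\mathbb C$ be the constant term, and choose $0\ne u\in D_1$. Define
$$H=\varepsilon(a_1)^s\,\det(a_1,\dots,a_{d-1},ua_1)^M .$$
This is a nonzero element of $\mathbb S_\nu(D^*)$, which is the summand $\lambda=\nu$ of (3). The determinant on $D$ has degree $3ed/2$, so $H$ has degree $N_0$.

Let $g\in D$ have positive degree. Multiplication by $\exp(g)$ has determinant $1$, preserves $\varepsilon$, and commutes with multiplication by $u$. So at $q=0$ all even $X_g$ kill $H$.

At $q=0$ the operators $X_g$ supercommute. Choose a maximal subset $S$ of the monomial basis of $Y_{\rm odd}$ such that $\bigl(\prod_{g\in S}X_g\bigr)H\ne0$. This vector is killed by every $X_g$. There are at most $r$ factors, each lowering degree by at most $3e$. This proves Step 1.

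**Step 2. There is no nonzero homogeneous $1$-harmonic vector in $W$ of degree at least $N_0-3er$.**

Suppose there is one. Project it to a summand of (3) in which its image is nonzero. The image is still killed by the even $X_g$.

Put $L=M-r$ and $\eta=(2L,L^{d-2})$. We have $\lambda_1-2L\ge r$, and $0\le\lambda_i-L\le r$ for $2\le i\le d-1$. So $\lambda-\eta$ is a partition. The Cartan embedding $\mathbb S_\lambda\subset\mathbb S_\eta\otimes\mathbb S_{\lambda-\eta}$ now gives a nonzero vector, killed by the even $X_g$, in
$$\mathbb S_\eta(D^*)\otimes Z,\qquad Z=\mathbb S_{\lambda-\eta}(D^*)\otimes\mathbb S_{\nu'/\lambda'}(Y_{\rm odd}^*).$$
The space $Z$ involves $n-dL=dr+s$ tensor factors, so its degrees are at most $3e(dr+s)$.

Write this vector as $\sum_i F_i\otimes z_i$, with $(z_i)$ a homogeneous basis of $Z$. Among the terms with $F_i\ne0$, choose one for which $z_i$ has maximal degree. The even $X_g$ strictly lower degree on $Z$, so they kill the coefficient $F=F_i$. Moreover,
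$$\deg F\ge N_0-3er-3e(dr+s).$$

Up to the twist $(\det D^*)^L$, the module $\mathbb S_\eta(D^*)$ is the irreducible representation of highest weight $(L,0,\dots,0,-L)$. This is the space of polynomial functions of bidegree $(L,L)$ on $\mathcal X$. The nilpotent operators $X_g$ act trivially on the twist, and degree and height are related by $\deg F=e(3dL/2-h)$. Substituting $M=L+r$ gives
$$h\le L+4r+\tfrac32dr+3s .$$

Proposition 6 gives $h\ge 3L/2$. Hence $L\le r(3d+8)+6s$, that is, $M\le3r(d+3)+6s$. This contradicts the hypothesis and proves Step 2.

**Conclusion.** In some degree, some irreducible representation occurs in $Q_0(\Lambda)$ but not in $Q_1(\Lambda)$. By Lemma 4 with $q_0=1$, it does not occur in that degree for formal $q$. By Lemma 4 with $q_0=0$, every other multiplicity for formal $q$ is at most its value at $0$. Therefore $\dim Q_q(\Lambda)<\dim Q_0(\Lambda)$, and Lemma 5 completes the proof. ∎

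## 4. Two alphabets with formal $q$

Let $m=1$, $A=\mathbb C[x,y]$ and $O=\mathbb C[x_1,y_1,\dots,x_n,y_n]$. Put
$$I=\mathrm{Hit}_0,\qquad p_k=\sum_jx_j^k,\qquad\Delta=\prod_{i<j}(x_i-x_j).$$

### 4.1. Conjugation

The operator $T=\prod_j(1+qE_j)$ is invertible over $\mathbb C(q)$ and preserves bidegrees. Evaluating on monomials gives
$$\widetilde P_g:=TP_gT^{-1}=\sum_j(1+qE_j)\,g^{(j)} .$$
From $E_jg^{(j)}=g^{(j)}(E_j+|g|)$ we obtain the identity of differential operators
$$[\widetilde P_g,\widetilde P_h]=q(|h|-|g|)\,\widetilde P_{gh}. \tag{4}$$

For an $n$-tuple $v$ of functions put $\sigma_q(v)=\sum_j(1+qE_j)v_j$. Let $v_g=(g^{(1)},\dots,g^{(n)})$. Then $\widetilde P_gf=\sigma_q(fv_g)$. So $T\,\mathrm{Hit}_q$ is the image under $\sigma_q$ of the $O$-module generated by the $v_g$.

### 4.2. Lifting syzygies on a chart

Let $\phi(t)=a_0+a_1t+\dots+a_{n-1}t^{n-1}$ be the interpolation polynomial with $\phi(x_j)=y_j$. Then
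$$O\subset B:=\mathbb C[x_1,\dots,x_n,a_0,\dots,a_{n-1}]\subset O[\Delta^{-1}],$$
and $B$ is a polynomial ring. It is the coordinate ring of a standard chart of Haiman's isospectral Hilbert scheme.

Let $\mathcal M\subset B^n$ be the $B$-module generated by all $v_g$ with $|g|>0$. Every $v\in\mathcal M$ has the form $v_j=R(x_j)$ for a single polynomial $R\in B[t]$. Put $\chi(t)=\prod_j(t-x_j)$.

**Lemma 7.**

(a) *$\sigma_q(\mathcal M)\subset B[q]$.*

(b) *$\mathcal M$ is generated by the $v_g$ with $g\in\Gamma:=\{x,x^2,\dots,x^n,y\}$. Their images under $\sigma_0$ form a regular sequence, which generates the ideal $J=(p_1,\dots,p_n,a_0)$ of $B$.*

(c) *If $v\in\mathcal M$ and $\sigma_0(v)=0$, then there is $\tilde v\in\mathcal M[q]$ with $\tilde v(0)=v$ and $\sigma_q(\tilde v)=0$.*

*Proof.* (a) For $f\in B$ we have
$$\sigma_q(fv_g)=(1+q|g|)\,\sigma_0(v_g)f+q\,\xi(f),\qquad \xi=\sum_jg^{(j)}E_j .$$
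So it suffices to show that the derivation $\xi$ preserves $B$. Clearly $\xi(x_j)\in B$. Write $g^{(j)}=R(x_j)$ and apply $\xi$ to $y_j=\phi(x_j)$. This gives
$$\sum_k\xi(a_k)x_j^k=R(x_j)\bigl(\phi(x_j)-x_j\phi'(x_j)\bigr)\qquad(1\le j\le n).$$
Hence the $\xi(a_k)$ are the coefficients of the remainder of $R(t)(\phi(t)-t\phi'(t))$ modulo $\chi$. Since $\chi$ is monic, they lie in $B$.

(b) Division by $\chi$ shows that the $B$-span of $v_x,\dots,v_{x^n}$ contains $(x_jR(x_j))_j$ for every $R\in B[t]$. In particular it contains $v_g$ for every monomial $g$ divisible by $x$. If $g=yh$ and $h^{(j)}=R(x_j)$, it also contains $v_g-R(0)v_y$. This proves the generation statement.

The images of the generators are $p_1,\dots,p_n$ and $\sum_jy_j=na_0+\sum_{k\ge1}a_kp_k$. They form a regular sequence generating $J$.

(c) The syzygies of a regular sequence are generated by the Koszul syzygies. So by (b), $v$ is a sum of elements
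$$f\bigl(\sigma_0(v_h)v_g-\sigma_0(v_g)v_h\bigr),\qquad f\in B,\quad g,h\in\Gamma .$$
Such an element is the value at $q=0$ of
$$(\widetilde P_hf)\,v_g-(\widetilde P_gf)\,v_h-q(|h|-|g|)\,f\,v_{gh}.$$
This lies in $\mathcal M[q]$ by (a), and $\sigma_q$ kills it by (4). ∎

**Lemma 8.** *If $f\in O[q]\cap T\,\mathrm{Hit}_q$, then $f(0)\in J$.*

*Proof.* Clearing denominators gives $q^k\,c(q)f=\sigma_q(v)$, where $v\in\mathcal M[q]$, $c\in\mathbb C[q]$ and $c(0)\ne0$.

If $k>0$, then $\sigma_0(v(0))=0$. Subtract from $v$ the lift of $v(0)$ given by Lemma 7(c), and divide by $q$. This lowers $k$ by one. When $k=0$, evaluating at $q=0$ gives $c(0)f(0)\in\sigma_0(\mathcal M)=J$. ∎

### 4.3. Returning to the polynomial ring

We use the following result.

**Haiman's operator theorem** [H, Thm. 4.2]. *The space $I^\perp$ of diagonal harmonics is generated from $\Delta$ by the commuting operators $\partial_{x_1},\dots,\partial_{x_n}$ and $\Pi_k=\sum_jy_j\partial_{x_j}^k$, for $1\le k\le n-1$.*

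The next lemma is essentially its dual form.

**Lemma 9.** *$J\cap O\subset I$.*

*Proof.* Let $f\in J\cap O$. The Fischer adjoint of $\Pi_k$ is $\Pi_k^*=\sum_jx_j^k\partial_{y_j}$. By Taylor's formula, the image of $f$ in $B/(a_0)$ is
$$\Bigl(\exp\Bigl(\sum_{k=1}^{n-1}a_k\Pi_k^*\Bigr)f\Bigr)\Big|_{y=0}.$$
Compare coefficients of the monomials in $a_1,\dots,a_{n-1}$. For every monomial $\Pi$ in the $\Pi_k$, we find that $(\Pi^*f)|_{y=0}$ lies in the ideal $(p_1,\dots,p_n)$ of $\mathbb C[x_1,\dots,x_n]$.

Every derivative $h$ of $\Delta$ is orthogonal to this ideal. Hence
$$\langle f,\Pi h\rangle=\langle(\Pi^*f)|_{y=0},h\rangle=0 .$$
By Haiman's theorem, $f$ is orthogonal to $I^\perp$. So $f\in I$. ∎

**Proof of Theorem 2 for formal $q$.** Fix a bidegree, and let $U$ be the corresponding component of $T\,\mathrm{Hit}_q$. The module $U\cap O[q]$ is a saturated submodule of a finite free $\mathbb C[q]$-module, so it is a direct summand. Its image at $q=0$ therefore has dimension $\dim_{\mathbb C(q)}U$.

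By Lemmas 8 and 9, that image lies in $I$. So $\dim Q_q\ge\dim Q_0$ in this bidegree. Lemma 4 gives the reverse inequality and then equality of characters. ∎

Taking $y$-degree zero gives the same statement for $\ell=1$.

## 5. Complex values of $q$

Let $m=1$, let $\ell$ be arbitrary, and let $\mathfrak m\subset A$ be the ideal spanned by the elements of positive degree. For $\mu\in\mathbb C^n$, define $\mathrm{Hit}(\mu)$ using the operators $\sum_jg^{(j)}(\mu_j+E_j)$.

Call $\mu$ *admissible* if all $\mu_j\neq0$ and
$$b+\sum_{j\in S}\mu_j\ne0\quad\text{for every nonempty }S\subset[n]\text{ and every integer }b\ge\#S .$$
Admissibility is preserved by deleting a coordinate and by adding $1$ to a coordinate. If $q\notin\Sigma_n\cup\{0\}$, then $\mu=(1/q,\dots,1/q)$ is admissible and $\mathrm{Hit}(\mu)=\mathrm{Hit}_q$. Nonresonance conditions of this kind go back to Feigin and Fuchs [FF].

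Define sets of monomials $\mathcal A_n\subset A^{\otimes n}$ recursively, starting with $\mathcal A_0=\{1\}$. The set $\mathcal A_n$ consists of the products $z_{j+1}\cdots z_n\,a$, where

* $1\le j\le n$;
* $z_i$ is a variable of the $i$th factor;
* $a\in\mathcal A_{n-1}$ is placed, in order, in the factors other than the $j$th.

These monomials have degree at most $\binom n2$. For $\ell=1$ they are the $n!$ monomials of Theorem 3, with $j$ the last index such that $a_j=0$.

**Lemma 10.** *If $\mu$ is admissible, then $\mathcal A_n$ spans $O/\mathrm{Hit}(\mu)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

We first show that $\mathfrak m^{\otimes n}\subset\mathrm{Hit}(\mu)$. The operator $T_\mu=\prod_j(\mu_j+E_j)$ is invertible and diagonal on monomials. As in §4.1, $T_\mu\mathrm{Hit}(\mu)$ consists of the sums $\sum_j(\mu_j+E_j)v_j$ with $v$ in the $O$-module generated by the $v_g$.

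Let $f=\prod_ig_i^{(i)}$ with $g_i\in\mathfrak m$ monomials. For each $j$,
$$\prod_{i=1}^n\bigl(g_i^{(i)}-g_i^{(j)}\bigr)=0 .$$
Expanding this product shows that $(f,\dots,f)$ lies in that module. Hence
$$\Bigl(|f|+\sum_j\mu_j\Bigr)f\in T_\mu\mathrm{Hit}(\mu).$$
The scalar is nonzero because $|f|\ge n$. Since $f$ is an eigenvector of $T_\mu$, we get $f\in\mathrm{Hit}(\mu)$.

Now filter $O$ by the subspaces $O_j=A^{\otimes j}\otimes\mathfrak m^{\otimes(n-j)}$, which are stable under the operators. We have $O_n=O$ and $O_0\subset\mathrm{Hit}(\mu)$. Also
$$O_j/O_{j-1}\cong A^{\otimes(j-1)}\otimes\mathfrak m^{\otimes(n-j)}.$$
This quotient is the sum of the images of $A^{\otimes(n-1)}$ under multiplication by the various $z_{j+1}\cdots z_n$. These maps intertwine the operators when the source has the admissible parameters
$$(\mu_1,\dots,\mu_{j-1},\mu_{j+1}+1,\dots,\mu_n+1).$$
The induction hypothesis therefore gives $O_j\subset\operatorname{span}\mathcal A_n+\mathrm{Hit}(\mu)+O_{j-1}$ for each $j$. The lemma follows. ∎

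**Proof of Theorem 3.** The case $q=0$ is classical. Otherwise, §4 and Lemma 4 show that every graded multiplicity in $Q_q$ is at least the corresponding multiplicity in $Q_0$. Lemma 10 gives $\dim Q_q\le n!=\dim Q_0$. So all multiplicities agree, and $\mathcal A_n$ is a basis. ∎

**End of the proof of Theorem 2.** By Lemma 10, $Q_q$ vanishes above degree $\binom n2$ for every $q\notin\Sigma_n\cup\{0\}$. By Lemma 4 the same holds for formal $q$. Only finitely many bidegrees remain. In each of them, Lemma 4 shows that the character equals its formal value for all but finitely many $q$. ∎

## 6. What remains open

We have not found the least $\ell$ for which the conjecture fails for some symmetric group. Theorem 2 shows that it is at least $3$. We also do not settle the case $\ell=2$, $m\ge2$, or determine the finite exceptional set in Theorem 2.
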